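\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\U}{\mathbf U}
\newcommand{\Um}{\mathbf U^-}
\newcommand{\Up}{\mathbf U^+}
\newcommand{\UE}{\mathbf U^E}
\newcommand{\T}{\mathcal T}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Hreg}{H_T^{\rm reg}}
\DeclareMathOperator{\leak}{leak}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Comparison and extremal solutions for two-domains control problems with an arbitrary interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
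\maketitle

\begin{abstract}
We study controllable infinite horizon problems whose dynamic and running cost differ in two disjoint open subsets of $\R^N$. For two half-spaces, Barles, Briani and Chasseigne identified the extremal solutions of the Bellman Equation and proved a comparison result under an additional tangential inequality. We treat arbitrary open sets. We replace the tangential inequality by a condition which needs no tangent plane, and we give a necessary and sufficient geometric condition for the comparison result to hold. Every continuous graph satisfies it. On a Lipschitz interface, it is enough to impose the tangential inequality almost everywhere. We also show that the maximal solution is the value function of an explicit class of trajectories whenever the interface has zero Lebesgue measure. This can fail for interfaces of positive measure, for which we give a max-inf formula. Finally we characterize the interfaces for which no additional inequality is needed. The von Koch snowflake is one of them.
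\end{abstract}

\noindent{\bf Key-words}: Optimal control, discontinuous dynamic, rough interface, Bellman Equation, viscosity solutions.\\
{\bf AMS Class. No}: 49L20, 49L25, 35F21.

\section{Introduction}

We consider infinite horizon control problems in which the dynamic and the running cost are $(b_1,l_1)$ in an open set $\Omega_1\subset\R^N$ and $(b_2,l_2)$ in an open set $\Omega_2$ disjoint from $\Omega_1$. No regularity is assumed on the interface
$$\Gamma:=\R^N\setminus(\Omega_1\cup\Omega_2)\,.$$
On $\Gamma$ the controller may use convex combinations of the two dynamics and costs, as in Filippov's theory \cite{Fi}. If $A_1,A_2$ are the control sets and $\lambda>0$ is the discount factor, the Hamiltonians are
$$H_i(x,u,p):=\sup_{\alpha_i\in A_i}\big\{-b_i(x,\alpha_i)\cdot p+\lambda u-l_i(x,\alpha_i)\big\}\,,$$
and the Bellman problem, in the viscosity sense of Ishii, is
\begin{equation}\label{HJ}
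\begin{cases}
H_i(x,u,Du)=0&\text{in }\Omega_i,\quad i=1,2,\\
\min\{H_1(x,u,Du),H_2(x,u,Du)\}\le0&\text{on }\Gamma,\\
\max\{H_1(x,u,Du),H_2(x,u,Du)\}\ge0&\text{on }\Gamma.
\end{cases}
\end{equation}
Subsolutions are bounded and usc, and satisfy the second line on $\Gamma$. Supersolutions are bounded and lsc, and satisfy the third one.

When $\Gamma$ is a hyperplane, Barles, Briani and Chasseigne \cite[Theorem 4.1 and Corollary 4.4]{BBC1} proved the following. Problem \eqref{HJ} has a minimal solution $\Um$, which is the value function over all trajectories. It has a maximal solution $\Up$, which is the value function over the \emph{regular} trajectories, those which slide on $\Gamma$ only when both dynamics push towards it. Moreover a subsolution lies below every supersolution as soon as it satisfies
\begin{equation}\label{HT}
H_T(x,u,D_\Gamma u)\le0\quad\text{on }\Gamma,
\end{equation}
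where $H_T$ is the Hamiltonian of all the dynamics which are tangent to $\Gamma$.

Both \eqref{HT} and the notion of regular trajectory refer to the normal to $\Gamma$. For a general interface, this raises three questions.
\begin{itemize}
\item[1)] What should replace \eqref{HT}, and for which interfaces does the comparison result hold?
\item[2)] Is the maximal solution still a value function?
\item[3)] For which interfaces does \eqref{HJ} alone satisfy a comparison result?
\end{itemize}

For Question 1), we say that a subsolution is \emph{two-sided} if the inequality which it satisfies on its superdifferential $D^+u$ also holds on its subdifferential $D^-u$:
\begin{equation}\label{two}
\min\{H_1(x,u(x),p),H_2(x,u(x),p)\}\le0\quad\text{for all }x\in\Gamma,\ p\in D^-u(x).
\end{equation}
For a Borel set $F$, let $d_F$ be the distance for which length counts once in $F$ and twice elsewhere,
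$$d_F(x,y):=\inf\Big\{\int_0^1\big(2-\1_F(\gamma)\big)|\dot\gamma|\,dt\ :\ \gamma\text{ Lipschitz},\ \gamma(0)=x,\ \gamma(1)=y\Big\}.$$
We prove (Theorem~\ref{th:comp}) that two-sided subsolutions lie below supersolutions, for all dynamics and costs, \emph{if and only if}
\begin{itemize}
\item[{[H$_\Gamma$]}] \quad $\Gamma=\partial\Omega_1=\partial\Omega_2$, \ and \ $d_{\Omega_i}=d_{\Ob_i}$ for $i=1,2$.
\end{itemize}
In words, travelling along $\Gamma$ must offer no shortcut. This is the case when $\Gamma$ is locally the graph of a merely continuous function, and for the chessboard. When $\Gamma$ is Lipschitz, a subsolution is two-sided exactly when \eqref{HT} holds almost everywhere on $\Gamma$ (Theorem~\ref{th:lip}). So the comparison result of \cite{BBC1} extends to all Lipschitz interfaces, with no condition on their corners or edges.

For Question 2), we define regular dynamics without using a normal. We then show that the answer is yes whenever $\Gamma$ has zero Lebesgue measure (Theorem~\ref{th:max}). The answer can be no when $|\Gamma|>0$. For every interface, however,
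$$\Up=\max_E\ \inf\big\{\text{cost of the $E$-regular trajectories}\big\},$$
where $E$ ranges over the measurable ways of sharing $\Gamma$ between the two domains.

For Question 3), in dimension $N\ge2$, comparison holds for all dynamics and costs if and only if all trajectories are regular (Theorem~\ref{th:ishii}). This happens when $\Gamma=\partial\Omega_1=\partial\Omega_2$ is purely unrectifiable. Thus the non-uniqueness found in \cite{BBC1} for a hyperplane disappears for a fractal interface such as the von Koch snowflake.

The proof in \cite{BBC1} mollifies the subsolution along $\Gamma$, which cannot be done here. We use instead the fact that, once a velocity has been frozen in each domain, the motion takes place in a plane. In this plane a trajectory can be trapped between two curves, along which we only need the equations in $\Omega_1$ and $\Omega_2$. The restriction to two domains is necessary for Theorem~\ref{th:comp}, whose analogue fails for three sectors of the plane. As in \cite{BBC1}, we assume complete controllability throughout.

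Let us situate these results. The theory of \cite{BBC1} was extended in \cite{BBC2} to smooth interfaces and to normal controllability. It was connected to flux-limited solutions in \cite{IM,BBCI}, and Kirchhoff conditions are studied in \cite{LS}. The book \cite{BC2} gives a full account. Singular interfaces are treated by the stratified theory of Bressan and Hong \cite{BH} and Barles and Chasseigne \cite{BC1}; see also \cite{RSZ,GRZ}. That theory requires a decomposition into smooth manifolds, uses a Hamiltonian on each of them, and characterizes $\Um$. The identification of $\Up$ beyond smooth interfaces is raised as an open problem at the end of \cite{BC1}, and Theorem~\ref{th:max} solves it for two controllable domains. Rough discontinuities have also been considered for equations of eikonal type \cite{DE,So}, and with other notions of solution \cite{NS,CS}; our $d_F$ is an optical length in the sense of \cite{NS}. The idea of testing a subsolution inequality from below is due to Barron and Jensen \cite{BJ}, and it has stratified versions in \cite{GRZ,BC2}.

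In Section~\ref{sec:control} we define the regular trajectories, prove that they exist and introduce the value functions. Section~\ref{sec:prop} contains the optimality principles for sub and supersolutions. The three questions are answered in Section~\ref{sec:uni}. Section~\ref{sec:lip} deals with Lipschitz interfaces, and Section~\ref{sec:ex} with examples and counterexamples.

\section{The control problem}\label{sec:control}

We call \emph{data} any choice of $\lambda>0$ and $(A_i,b_i,l_i)_{i=1,2}$ satisfying the assumptions of \cite{BBC1}, which are in force in the whole paper.
\begin{itemize}
\item[{[H0]}] $A_i$ is a compact metric space, and $b_i:\R^N\times A_i\to\R^N$ is bounded, continuous, and Lipschitz continuous in $x$ uniformly in $\alpha_i$.
\item[{[H1]}] $l_i:\R^N\times A_i\to\R$ is bounded and continuous.
\item[{[H2]}] The sets $\{(b_i,l_i)(x,\alpha_i):\alpha_i\in A_i\}$ are convex, and there is $\delta>0$ such that $b_i(x,A_i)\supset\overline{B(0,\delta)}$ for all $x$.
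\end{itemize}
For a pair $(v_1,v_2)$ of vectors or numbers, we write $v[\mu]:=\mu v_1+(1-\mu)v_2$. For $a=(\alpha_1,\alpha_2,\mu)\in A:=A_1\times A_2\times[0,1]$ we set
$$b(x,a):=\mu b_1(x,\alpha_1)+(1-\mu)b_2(x,\alpha_2),\qquad l(x,a):=\mu l_1(x,\alpha_1)+(1-\mu)l_2(x,\alpha_2).$$
A \emph{trajectory} is a pair $(X,a)$, with $X:[0,\infty)\to\R^N$ Lipschitz and $a:[0,\infty)\to A$ measurable, such that $\dot X=b(X,a)$ a.e.\ and
\begin{equation}\label{mu}
\mu=1\ \text{ a.e.\ on }\{X\in\Omega_1\},\qquad \mu=0\ \text{ a.e.\ on }\{X\in\Omega_2\}.
\end{equation}
We denote by $\T_x$ the set of trajectories with $X(0)=x$.

\medskip
\noindent{\bf Regular trajectories.} The first definition is only needed when $|\Gamma|>0$.

\begin{defi}\label{def:col}
A \emph{colouring} is a pair $E=(E_1,E_2)$ of disjoint Borel sets such that $\Omega_i\subset E_i$, every point of $E_i$ is a Lebesgue density point of $E_i$, and $E_1\cup E_2$ has full measure in $\R^N$.
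\end{defi}

If $(F_1,F_2)$ is a Borel partition of $\R^N$ with $\Omega_i\subset F_i$, the sets of density points of $F_1$ and $F_2$ form a colouring. If $|\Gamma|=0$, then $\Omega:=(\Omega_1,\Omega_2)$ is a colouring.

We call \emph{clock} a real Lipschitz function $\xi$ on an interval such that $0\le\dot\xi\le1$. It measures the time spent with the first dynamic.

\begin{defi}
A \emph{lens} $\Lambda$ consists of an origin $z\in\R^N$, two velocities $v_1,v_2\in\R^N$, a duration $h>0$, and two clocks $\xi_1\le\xi_2$ on $[0,h]$ with $\xi_1(0)=\xi_2(0)=0$ and $\xi_1(h)=\xi_2(h)=:m$. Its two sides
$$Y_i(t):=z+\xi_i(t)v_1+(t-\xi_i(t))v_2$$
have the same end point, denoted by $z^+$. Its leak, relative to $E$, is
$$\leak(\Lambda):=\int_0^h\Big(\1_{\{Y_1\notin E_1\}}\,\dot\xi_1+\1_{\{Y_2\notin E_2\}}\,(1-\dot\xi_2)\Big)dt\,.$$
\end{defi}

So the leak vanishes when $Y_1$ uses $v_1$ only in $E_1$ and $Y_2$ uses $v_2$ only in $E_2$. One should think of such a lens as a trap for the dynamic which equals $v_i$ in $E_i$.

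A \emph{chain from $x$} is a finite sequence of lenses $\Lambda_1,\dots,\Lambda_n$. With $z_0^+:=x$, we attach to it the numbers
$$h:=\sum_kh_k,\qquad m:=\sum_km_k,\qquad\err:=\sum_k\big(\leak(\Lambda_k)+|z_k-z_{k-1}^+|\big).$$

\begin{defi}\label{def:reg}
A triple $(v_1,v_2,\mu)\in\R^N\times\R^N\times[0,1]$ is \emph{$E$-regular at $x$} if, for every $\e>0$, there is a chain from $x$ whose velocities satisfy $|v_i^k-v_i|\le\e$ and such that
$$0<h\le\e,\qquad \err+|m-\mu h|\le\e h\,.$$
A trajectory is \emph{$E$-regular} if $\big(b_1(X,\alpha_1),b_2(X,\alpha_2),\mu\big)(t)$ is $E$-regular at $X(t)$ for a.e.\ $t$. The set of such trajectories in $\T_x$ is $\T_x^E$. When $|\Gamma|=0$, \emph{regular} means $\Omega$-regular.
\end{defi}

This notion does not involve the costs. For a hyperplane it reduces to the sign condition of \cite{BBC1} (Remark~\ref{rem:flat}). Two facts follow at once from the definition. The set of $E$-regular triples at $x$ is closed. And $(v_1,v_2,1)$ is $E$-regular at each point of $\Omega_1$, as is $(v_1,v_2,0)$ at each point of $\Omega_2$: take $\xi_1(t)=\xi_2(t)=t$, respectively $\xi_1=\xi_2=0$.

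The existence of regular trajectories rests on the following planar lemma.

\begin{lem}\label{lem:lens}
Let $E$ be a colouring and $v_1,v_2\in\R^N$. For a.e.\ $z\in\R^N$ and all $h,\eta>0$, there is a lens with origin $z$, velocities $v_1,v_2$, duration in $[h,3h]$ and leak at most $\eta$.
\end{lem}

\begin{proof}
Set $G_i:=\{s\in\R^2:z+s_1v_1+s_2v_2\in E_i\}$. By Fubini's Theorem, $G_1\cup G_2$ has full measure in $\R^2$ for a.e.\ $z$. We fix such a $z$. By a \emph{path} we mean a Lipschitz curve $\sigma=(\sigma_1,\sigma_2)$ in $\R^2$ which starts from $0$ and has nondecreasing components. When parametrized by $t=\sigma_1+\sigma_2$, a path reads $(\xi(t),t-\xi(t))$ for a clock $\xi$.

\smallskip
\noindent\textsc{Step 1 --} For $s\in[0,\infty)^2$, let $\psi(s)$ be the infimum of $\int\1_{\{\sigma\notin G_1\}}d\sigma_1$ over the paths ending at $s$. Then $\psi(0,s_2)=0$, and $\psi$ is nonincreasing in $s_2$ since vertical segments cost nothing. For $s_1<s_1'$,
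\begin{equation}\label{psi}
0\le\psi(s_1',s_2)-\psi(s_1,s_2)\le\int_{s_1}^{s_1'}\1_{\{(r,s_2)\notin G_1\}}\,dr\,.
\end{equation}
The first inequality is obtained by replacing $\sigma_1$ with $\min(\sigma_1,s_1)$, the second one by adding a horizontal segment. For $\kappa>0$ we define
$$\theta_\kappa(s_2):=\sup\{s_1\in[0,h]:\psi(s_1,s_2)<\kappa\}.$$
This is a Borel function of $(\kappa,s_2)$, nondecreasing in $s_2$. If $\theta_\kappa(s_2)<h$, then $\psi(\theta_\kappa(s_2),s_2)=\kappa$.

\smallskip
\noindent\textsc{Step 2 --} For a.e.\ $s_2$, almost every point of the line $\R\times\{s_2\}$ is in $G_1\cup G_2$. By \eqref{psi}, the Lipschitz function $\psi(\cdot,s_2)$ then has zero derivative a.e.\ on $\{s_1\ge0:(s_1,s_2)\notin G_2\}$, so it maps this set onto a null set. Hence, for a.e.\ $\kappa$,
\begin{equation}\label{alt}
\theta_\kappa(s_2)=h\qquad\text{or}\qquad(\theta_\kappa(s_2),s_2)\in G_2\,.
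\end{equation}
By Fubini's Theorem we can fix $\kappa\in(0,\eta/3)$ such that \eqref{alt} holds for a.e.\ $s_2\ge0$. We write $\theta=\theta_\kappa$.

\smallskip
\noindent\textsc{Step 3 --} Take $0<\rho<\min(h,\eta/3)$ and set
$$\bar s_2:=\rho+\min\big(h,\inf\{s_2:\theta(s_2)=h\}\big),\qquad\bar s_1:=\theta(\bar s_2).$$
Either $\bar s_2>h$ or $\bar s_1=h$, so $h\le\bar s_1+\bar s_2\le3h$. We build two paths ending at $\bar s$.

The path $\sigma^1$ goes to $((\bar s_1-\rho)^+,\bar s_2)$ with a cost less than $\kappa$, and then horizontally to $\bar s$. Thus $\int\1_{\{\sigma^1\notin G_1\}}d\sigma^1_1\le\kappa+\rho$. Since $\psi<\kappa$ on its first part, all its points satisfy $s_1\le\theta(s_2)$.

The path $\sigma^2$ is the graph $\{(\theta(s_2),s_2):0\le s_2\le\bar s_2\}$, completed by horizontal segments. By \eqref{alt}, $\int\1_{\{\sigma^2\notin G_2\}}d\sigma^2_2\le\rho$. All its points satisfy $s_1\ge\theta(r)$ for every $0\le r<s_2$.

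Let $\xi_1,\xi_2$ be the clocks of $\sigma^1,\sigma^2$. If $\xi_1(t)>\xi_2(t)$ for some $t$, then $t-\xi_1(t)<t-\xi_2(t)$, hence $\xi_2(t)\ge\theta(t-\xi_1(t))\ge\xi_1(t)$, a contradiction. So $\xi_1\le\xi_2$, and we have a lens with leak at most $\kappa+2\rho\le\eta$.
\end{proof}

\begin{theo}\label{th:exist}
Let $E$ be a colouring, $x\in\R^N$, and let $f_1,f_2:\R^N\to\R^N$ be bounded and continuous. There are a Lipschitz function $X$ with $X(0)=x$ and a measurable $\mu:[0,\infty)\to[0,1]$ satisfying \eqref{mu} such that, for a.e.\ $t$, $\dot X=\mu f_1(X)+(1-\mu)f_2(X)$ and $(f_1(X),f_2(X),\mu)(t)$ is $E$-regular at $X(t)$.
\end{theo}

\begin{proof}
Fix $n\ge1$ and set $z_0^+=x$. By Lemma~\ref{lem:lens} we can choose successively lenses $\Lambda_k$, $k\ge1$, with velocities $f_i(z_{k-1}^+)$, durations in $[1/n,3/n]$, and
$$\leak(\Lambda_k)+|z_k-z_{k-1}^+|\le2^{-k}/n\,.$$
Running them one after the other, we get two clocks $\xi_1^n,\xi_2^n$ on $[0,\infty)$ and two piecewise Lipschitz sides $Y_1^n,Y_2^n$, whose jumps add up to at most $1/n$. The two clocks differ by $O(1/n)$, and so do the two sides. Along a subsequence, the clocks converge locally uniformly to a clock $\int_0^t\mu$, and the sides to a Lipschitz function $X$. Since $\dot\xi_i^n\rightharpoonup\mu$ in $L^\infty$ weak-$*$, we have $\dot X=\mu f_1(X)+(1-\mu)f_2(X)$.

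If $X\in\Omega_2$ on a compact interval $I$, then $Y_1^n\notin E_1$ on $I$ for large $n$. Hence $\int_I\dot\xi_1^n\le1/n$, and $\mu=0$ a.e.\ on $I$. The same argument with $Y_2^n$ gives the other half of \eqref{mu}.

Finally let $t_0$ be a Lebesgue point of $\mu$, and let $\e>0$. Choose $0<h<\e$ such that $|f_i(X)-f_i(X(t_0))|<\e$ on $[t_0,t_0+h]$ and $|\int_{t_0}^{t_0+h}\mu-\mu(t_0)h|<\e h$. The lenses which are run within $[t_0,t_0+h]$ form a chain from $X(t_0)$. As $n\to\infty$, its duration tends to $h$, its number $m$ to $\int_{t_0}^{t_0+h}\mu$, and its error to $0$. For large $n$ it satisfies Definition~\ref{def:reg}.
\end{proof}

\noindent{\bf The value functions.} We set $J(X,a):=\int_0^\infty l(X,a)e^{-\lambda t}dt$ and
$$\Um(x):=\inf_{\T_x}J,\qquad\UE(x):=\inf_{\T_x^E}J\,.$$
Both classes are nonempty by Theorem~\ref{th:exist}. They are defined by conditions at almost every time, so they are stable under time shifts and concatenation. Therefore $\U=\Um$ and $\U=\UE$ satisfy the Dynamic Programming Principle
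$$\U(x)=\inf\Big\{\int_0^\tau l(X,a)e^{-\lambda t}dt+e^{-\lambda\tau}\U(X(\tau))\Big\},$$
the infimum being taken over the corresponding class. We say that a function $u$ is \emph{suboptimal} along $(X,a)$ if
\begin{equation}\label{subopt}
u(X(0))\le\int_0^\tau l(X,a)e^{-\lambda t}dt+e^{-\lambda\tau}u(X(\tau))\qquad\text{for all }\tau\ge0.
\end{equation}

\begin{theo}\label{th:value}
The functions $\Um$ and $\UE$ are bounded and Lipschitz continuous, uniformly in $E$, and they are solutions of \eqref{HJ}. Moreover $\Um$ is two-sided.
\end{theo}

\begin{proof}
Let $\U$ be one of these functions and let $C$ be a bound for $|l_1|,|l_2|$. Then $|\U|\le C/\lambda$. Given $x\ne y$, we apply Theorem~\ref{th:exist} with $f_1=f_2=\delta(y-x)/|y-x|$. By [H2] and Filippov's Lemma \cite[Theorem 8.2.10]{AF}, this velocity is produced by measurable controls. So an $E$-regular trajectory goes from $x$ to $y$ in time $|x-y|/\delta$, and $\U(x)\le\U(y)+2C|x-y|/\delta$.

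Let $\phi\in C^1$ touch $\U$ from above at $x$, and let $\alpha_i$ achieve the supremum in $H_i(x,\U(x),D\phi(x))$. We write \eqref{subopt} for $\U$ along the trajectory given by Theorem~\ref{th:exist} for $f_i=b_i(\cdot,\alpha_i)$. We replace $\U$ by $\phi$, divide by $\tau$, and let $\tau\to0$ along a sequence for which $\tau^{-1}\int_0^\tau\mu$ has a limit $\bar\mu$. This gives
\begin{equation}\label{mubar}
\big(\bar\mu H_1+(1-\bar\mu)H_2\big)(x,\U(x),D\phi(x))\le0,
\end{equation}
with $\bar\mu=1$ if $x\in\Omega_1$ and $\bar\mu=0$ if $x\in\Omega_2$. Hence $\U$ is a subsolution.

Now let $\phi$ touch $\U$ from below at $x$. If the supersolution inequality fails, there are $c,\tau>0$ such that $b(X,a)\cdot D\phi(X)-\lambda\phi(X)+l(X,a)\ge c$ a.e.\ on $[0,\tau]$, for all $(X,a)\in\T_x$. After integration, this contradicts the Dynamic Programming Principle.

If moreover $\U=\Um$, we choose $\alpha_i$ as before and apply Theorem~\ref{th:exist} to $f_i=-b_i(\cdot,\alpha_i)$. Then $t\mapsto X(\tau-t)$ is the beginning of a trajectory which reaches $x$ at time $\tau$. The Dynamic Programming Principle at $X(\tau)$ yields
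$$\phi(X(\tau))\le\int_0^\tau l(X,a)(\tau-t)\,e^{-\lambda t}dt+e^{-\lambda\tau}\phi(x).$$
Letting $\tau\to0$ gives \eqref{mubar} again, which proves \eqref{two}.
\end{proof}

\section{Properties of sub and supersolutions}\label{sec:prop}

The property of supersolutions that we need is classical and does not depend on the geometry; see \cite[Section 2]{BC1} for the finite horizon case.

\begin{pro}\label{pro:super}
Every supersolution $w$ of \eqref{HJ} satisfies $w\ge\Um$.
\end{pro}

\begin{proof}
We use the weak decrease theorem \cite[Chapter 4, Section 6]{CLSW}. Let $\mathcal F$ be a bounded, usc set-valued map on $\R^n$ with nonempty compact convex values, and let $\Phi:\R^n\to\R\cup\{+\infty\}$ be lsc. Assume that $\min_{f\in\mathcal F(z)}\zeta\cdot f\le0$ for all $z$ and all proximal subgradients $\zeta$ of $\Phi$ at $z$. Then from each $z$ starts a solution of $\dot Z\in\mathcal F(Z)$ with $\Phi(Z(t))\le\Phi(z)$ for all $t\ge0$.

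We take $z=(x,t,y)$, with $\Phi=e^{-\lambda t}w(x)+y$ for $t\ge0$ and $\Phi=+\infty$ for $t<0$. We let $\mathcal F(z)$ be the set of all $(b(x,a),1,e^{-\lambda|t|}l(x,a))$, where $\mu=1$ if $x\in\Omega_1$ and $\mu=0$ if $x\in\Omega_2$. A proximal subgradient of $\Phi$ has the form $(e^{-\lambda t}p,\zeta_t,1)$ with $p\in D^-w(x)$ and $\zeta_t\le-\lambda e^{-\lambda t}w(x)$. So the assumption follows from the supersolution inequality. By Filippov's Lemma we get $(X,a)\in\T_x$ with $w(x)\ge\int_0^\tau l(X,a)e^{-\lambda t}dt+e^{-\lambda\tau}w(X(\tau))$ for all $\tau$, and we let $\tau\to\infty$.
\end{proof}

We turn to subsolutions. They are Lipschitz continuous, because $\min(H_1,H_2)$ is coercive by [H2]. In this section, $E$ is either a colouring or the pair $\Omega$ (even if $|\Gamma|>0$). A subsolution $u$ is \emph{adapted} to $E$ if $H_i(x,u,Du)\le0$ a.e.\ in $E_i$, for $i=1,2$.

Every subsolution is adapted to $\Omega$. It is also adapted to some colouring. Indeed, let $F_1$ be the union of $\Omega_1$ and of the set of $x\in\Gamma$ at which $Du(x)$ exists and $H_1(x,u(x),Du(x))\le0$. Let $F_2$ be its complement, and take the density points of $F_1$ and $F_2$.

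We shall work with frozen coefficients. Let $u$ be bounded and $L$-Lipschitz on $\R^N$, let $B$ be an open ball, $v_1,v_2\in\R^N$ and $c_1,c_2\in\R$. We consider the properties
\begin{itemize}
\item[(P1)] $v_i\cdot Du+c_i\ge0$ a.e.\ in $E_i\cap B$, for $i=1,2$;
\item[(P2)] $\max_i(v_i\cdot p+c_i)\ge0$ for all $y\in B$ and $p\in D^+u(y)$;
\item[(P3)] $\max_i(v_i\cdot p+c_i)\ge0$ for all $y\in B$ and $p\in D^-u(y)$.
\end{itemize}
They are preserved if $v_i$ is moved by at most $\e$ and $c_i$ is increased by $L\e$. If $u$ is a subsolution adapted to $E$, then for all $x,\alpha_1,\alpha_2$ and $\e>0$, (P1) and (P2) hold in a small ball centered at $x$ with
\begin{equation}\label{freeze}
v_i=b_i(x,\alpha_i),\qquad c_i=l_i(x,\alpha_i)-\lambda u(x)+\e\,.
\end{equation}
If $u$ is two-sided, (P3) holds as well. On $\Gamma$ this comes from \eqref{two}. At $y\in\Omega_i$, it holds because $r\mapsto u(y+rv_i)+rc_i$ is nondecreasing near $0$.

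\begin{lem}\label{lem:step}
Let $y\in B$.
\begin{itemize}
\item[(i)] If (P1) holds and $y\in E_i$, then $u(y+rv_i)+rc_i\ge u(y)-o(r)$ as $r\to0^+$.
\item[(ii)] If (P2) holds, $r>0$ and $y+rv_1,y+rv_2\in B$, then $u(y+rv[s])+rc[s]\ge u(y)$ for some $s\in[0,1]$.
\item[(iii)] If (P3) holds, $r>0$ and $y-rv_1,y-rv_2\in B$, then $u(y-rv[s])-rc[s]\le u(y)$ for some $s\in[0,1]$.
\end{itemize}
\end{lem}

Parts (ii) and (iii) are instances of the classical equivalence between viscosity and minimax inequalities \cite{Su}. We include the short proof.

\begin{proof}
(i) Fix $\kappa>0$. For small $r$ and a.e.\ $z\in B(y,\kappa r)$,
$$u(z+rv_i)+rc_i-u(z)\ge-(L|v_i|+|c_i|)\int_0^r\1_{\{z+tv_i\notin E_i\}}dt\,.$$
As $y$ is a density point of $E_i$, the mean of the right-hand side over $B(y,\kappa r)$ is $o(r)$. Hence $u(y+rv_i)+rc_i-u(y)\ge-2L\kappa r-o(r)$, and $\kappa$ is arbitrary.

(ii) For $\eta>0$, we maximize
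$$u(z)+s_1(c_1+\eta)+s_2(c_2+\eta)-\frac{|z-y-s_1v_1-s_2v_2|^2}{2\eta}$$
over $z\in\R^N$ and $s_1,s_2\ge0$ with $s_1+s_2\le r$. The maximum is at least $u(y)$. At a maximum point, $p:=(z-y-s_1v_1-s_2v_2)/\eta$ belongs to $D^+u(z)$. So $|p|\le L$, and $z\in B$ for small $\eta$. If $s_1+s_2<r$, differentiating in $s_i$ gives $v_i\cdot p+c_i+\eta\le0$ for both $i$, which contradicts (P2). Thus $s_1+s_2=r$, and we let $\eta\to0$.

(iii) Apply (ii) to $-u$, $-v_i$ and $c_i$.
\end{proof}

The next lemma is the trapping argument.

\begin{lem}\label{lem:strip}
Assume (P1) and (P2). Let $\xi_1\le\xi_2$ be clocks on $[0,h]$ and let $g:[0,h]\to\R^N$ be Lipschitz. Set
$$S(t,\xi):=g(t)+\xi v_1+(t-\xi)v_2,\qquad W(t,\xi):=u(S(t,\xi))+\xi c_1+(t-\xi)c_2,$$
and assume that $S(t,\xi)\in B$ for $\xi_1(t)\le\xi\le\xi_2(t)$. Then $M(t):=\max_{[\xi_1(t),\xi_2(t)]}W(t,\cdot)$ is Lipschitz continuous. For a.e.\ $t$ and every maximum point $\xi$, we have, with $y=S(t,\xi)$ and $K:=L|v_1-v_2|+|c_1-c_2|$,
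$$\dot M(t)\ge-L|\dot g(t)|-K\Big(\1_{\{\xi=\xi_1(t),\ y\notin E_1\}}\,\dot\xi_1(t)+\1_{\{\xi=\xi_2(t),\ y\notin E_2\}}\,(1-\dot\xi_2(t))\Big).$$
\end{lem}

\begin{proof}
The Lipschitz continuity is clear. Let $t\in(0,h)$ be a point of differentiability of $M,g,\xi_1,\xi_2$. By Lemma~\ref{lem:step}, for small $r>0$ there is $s=s(r)\in[0,1]$, equal to $1$ if $y\in E_1$ and to $0$ if $y\in E_2$, such that
$$W(t+r,\xi+rs)\ge M(t)-Lr|\dot g(t)|-o(r).$$
Since $W$ is $K$-Lipschitz in $\xi$,
$$M(t+r)\ge W(t+r,\xi+rs)-K\big(\xi_1(t+r)-\xi-rs\big)^+-K\big(\xi+rs-\xi_2(t+r)\big)^+.$$
The first positive part vanishes for small $r$ if $\xi>\xi_1(t)$ or $s=1$, and it is always at most $r\dot\xi_1(t)+o(r)$. The second one vanishes for small $r$ if $\xi<\xi_2(t)$ or $s=0$, and it is always at most $r(1-\dot\xi_2(t))+o(r)$.
\end{proof}

\begin{lem}\label{lem:dini}
Assume that (P1) and (P2) hold in a ball centered at $x$, and that $(v_1,v_2,\mu)$ is $E$-regular at $x$. Then
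$$\limsup_{h\to0^+}\frac{u(x+hv[\mu])-u(x)}h+c[\mu]\ge0\,.$$
\end{lem}

\begin{proof}
Take a chain as in Definition~\ref{def:reg}. It stays at distance $O(\e)$ from $x$. We apply Lemma~\ref{lem:strip} to $\Lambda_k$, with $g\equiv z_k$, the vectors $v_i^k$ and the constants $c_i+L\e$. The two clocks agree at $0$ and at $h_k$, so an integration gives
$$u(z_k)\le u(z_k^+)+m_kc_1+(h_k-m_k)c_2+L\e h_k+C\leak(\Lambda_k),$$
with $C$ independent of $k$ and of $\e\le1$. We sum over $k$ and use that $z_n^+=x+hv[\mu]+O(\e h)$. This yields $u(x)\le u(x+hv[\mu])+hc[\mu]+O(\e h)$, with $0<h\le\e$.
\end{proof}

\begin{theo}\label{th:sub}
Let $u$ be a subsolution adapted to a colouring $E$. Then $u$ is suboptimal along every $E$-regular trajectory. In particular $u\le\UE$.
\end{theo}

\begin{proof}
For a.e.\ $t$, the triple of Definition~\ref{def:reg} is $E$-regular at $x=X(t)$, $\dot X(t)=b(x,a(t))$, and $u\circ X$ is differentiable at $t$. We use Lemma~\ref{lem:dini} with \eqref{freeze}, noting that $u(x+hv[\mu])=u(X(t+h))+o(h)$. Letting $\e\to0$, we get
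\begin{equation}\label{diff}
\frac d{dt}u(X)-\lambda u(X)+l(X,a)\ge0\quad\text{a.e.}
\end{equation}
This integrates to \eqref{subopt}. The last assertion follows by letting $\tau\to\infty$.
\end{proof}

\section{Uniqueness results}\label{sec:uni}

\subsection{The comparison result}

\begin{theo}\label{th:comp}
Let $\Omega_1,\Omega_2$ be disjoint open subsets of $\R^N$. The following are equivalent.
\begin{itemize}
\item[(a)] For all data, every two-sided subsolution $u$ and every supersolution $w$ of \eqref{HJ} satisfy $u\le w$ in $\R^N$.
\item[(b)] Assumption {\rm[H$_\Gamma$]} holds.
\end{itemize}
In this case, $\Um$ is the unique two-sided solution of \eqref{HJ}.
\end{theo}

\begin{proof}
The last assertion follows from (a) and Theorem~\ref{th:value}.

Assume (b). By Proposition~\ref{pro:super}, it suffices to show that $u\le\Um$, and for this it suffices to prove \eqref{diff} along \emph{every} trajectory. We work with $E=\Omega$. At times where $X\in\Omega_i$, \eqref{diff} follows from Lemma~\ref{lem:step}(i).

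Let $t_0$ be a time such that $x:=X(t_0)\in\Gamma$. Discarding a null set, we assume that $t_0$ is a density point of $\{X\in\Gamma\}$, a Lebesgue point of $\dot X$ and a point of differentiability of $u\circ X$, and that $\dot X(t_0)=b(x,a(t_0))$. We write $a(t_0)=(\alpha_1,\alpha_2,\mu)$, fix $\e>0$, and define $v_i,c_i$ by \eqref{freeze}. Then (P1), (P2) and (P3) hold in a ball $B$ centered at $x$. We set $v:=v[\mu]=\dot X(t_0)$ and
$$W_0(t,\xi):=u(x+\xi v_1+(t-\xi)v_2)+\xi c_1+(t-\xi)c_2\,.$$
Since $\e$ is arbitrary, it is enough to prove that
\begin{equation}\label{goal}
u(x)\le W_0(h,\mu h)+o(h)\qquad\text{as }h\to0^+.
\end{equation}
All the points used below are at distance $O(h)$ from $x$, hence in $B$.

\smallskip
\noindent\textsc{Step 1 --} \emph{For $i=1,2$ and $h>0$, there is a Lipschitz curve $\gamma_i:[0,h]\to\R^N$ such that}
\begin{equation}\label{guard}
|\gamma_i(0)-x|+\int_0^h\big(|\dot\gamma_i-v|+\1_{\{\gamma_i\notin\Omega_i\}}\big)dt=o(h).
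\end{equation}
If $v=0$, we take a constant curve in $\Omega_i\cap B(x,h^2)$. Assume that $v\neq0$. By [H$_\Gamma$] and the choice of $t_0$,
$$d_{\Omega_i}(x,X(t_0+h))=d_{\Ob_i}(x,X(t_0+h))\le h|v|+o(h).$$
So there is a curve $\gamma_i$ from $x$ to $X(t_0+h)=x+hv+o(h)$ whose total length $\ell$ and whose length $\ell'$ outside $\Omega_i$ satisfy $\ell+\ell'\le h|v|+o(h)$. This forces $\ell=h|v|+o(h)$ and $\ell'=o(h)$. We parametrize $\gamma_i$ on $[0,h]$ with constant speed. It then spends the time $h\ell'/\ell=o(h)$ outside $\Omega_i$, and
$$\int_0^h|\dot\gamma_i-v|^2dt=\frac{\ell^2}h-2v\cdot(hv+o(h))+h|v|^2=o(h).$$
The Cauchy--Schwarz inequality gives \eqref{guard}.

\smallskip
\noindent\textsc{Step 2 --} \emph{There is a clock $q$ on $[0,h]$ such that $q(h)=\mu h$ and}
\begin{equation}\label{back}
W_0(t,q(t))\le W_0(h,\mu h)\qquad\text{for all }t\in[0,h].
\end{equation}
By Lemma~\ref{lem:step}(iii), for each $(t,\xi)$ there is $s\in[0,1]$ with $W_0(t-r,\xi-rs)\le W_0(t,\xi)$. Starting from $(h,\mu h)$, we make $n$ such steps with $r=h/n$ and interpolate linearly. We obtain $q$ as $n\to\infty$ by Ascoli's Theorem.

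\smallskip
\noindent\textsc{Step 3 --} Suppose that $q(0)\ge0$, and let $t^*\le h$ be the first time at which $q(t)=\mu t$. If $t^*=0$, \eqref{goal} follows from \eqref{back}. Otherwise we apply Lemma~\ref{lem:strip} on $[0,t^*]$ with
$$\xi_1(t)=\mu t,\qquad\xi_2=q,\qquad g(t)=\gamma_1(t)-tv\,.$$
Then $S(t,\xi_1(t))=\gamma_1(t)$. By \eqref{guard}, $g-x=o(h)$ and $W-W_0=o(h)$, uniformly. By \eqref{back},
$$M_0:=\max_{0\le t\le t^*}W(t,q(t))\le W_0(h,\mu h)+o(h).$$
When $M(t)>M_0$, the maximum defining $M(t)$ is not achieved at $\xi_2(t)$. Hence
$$\frac d{dt}(M-M_0)^+\ge-L|\dot\gamma_1-v|-K\1_{\{\gamma_1\notin\Omega_1\}}\quad\text{a.e.\ on }[0,t^*].$$
Moreover $M(t^*)\le M_0$, because $\xi_1(t^*)=\xi_2(t^*)$. Integrating and using \eqref{guard}, we find $M(0)\le M_0+o(h)$. Since $M(0)\ge W(0,0)=u(x)+o(h)$, this proves \eqref{goal}.

If $q(0)<0$, we argue in the same way with $\xi_1=q$, $\xi_2(t)=\mu t$ and $g(t)=\gamma_2(t)-tv$. Thus (b) implies (a).

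\smallskip
\noindent\textsc{Step 4 --} Conversely, assume that (b) fails. Since $\Um$ is a supersolution, it suffices to find data and a two-sided subsolution $u$ with $u(x)>\Um(x)$ at some point $x$. Up to exchanging the indices, there are two cases.

In the first case, some $x\in\Gamma$ is not in $\Ob_1$. We take $A_i=\overline{B(0,1)}$, $b_i=\alpha_i$, $l_1=-\min(1,\dist(\cdot,\Omega_1))$ and $l_2=0$. Then $u=0$ is a two-sided subsolution, while staying at $x$ with $\mu=1$ has a negative cost.

In the second case, $d_{\Ob_1}(x,y)<R:=d_{\Omega_1}(x,y)$ for some $x,y$. The function $u:=\min(R,d_{\Omega_1}(\cdot,y))$ is $2$-Lipschitz in $\R^N$ and locally $1$-Lipschitz in $\Omega_1$. We take
$$A_i=\{(\beta,s)\in\R^N\times\R:|\beta|\le s\le1\},\qquad b_i=\beta,\qquad l_1=\lambda u+s,\quad l_2=\lambda u+2s.$$
Then $H_i(z,u(z),p)=(|p|-i)^+$, so $u$ is a two-sided subsolution. Choose a curve $\gamma$ from $x$ to $y$, of length $\ell$, with $R':=\int(2-\1_{\Ob_1}(\gamma))|\dot\gamma|<R$. We follow it at unit speed with $\mu=\1_{\Ob_1}(\gamma)$, and then stay at $y$ at no cost. This gives $\Um(x)\le R'+\lambda R\ell$, which is less than $R=u(x)$ if $\lambda$ is small.
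\end{proof}

\subsection{The extremal solutions}

\begin{theo}\label{th:max}
Let $\Omega_1,\Omega_2$ be any disjoint open subsets of $\R^N$.
\begin{itemize}
\item[(i)] $\Um$ is the minimal supersolution and solution of \eqref{HJ}.
\item[(ii)] $\Up:=\sup_E\UE$ is the maximal subsolution and solution of \eqref{HJ}. The supremum is achieved at all points by one and the same colouring.
\item[(iii)] If $|\Gamma|=0$, then $\Up(x)$ is the infimum of $J$ over the regular trajectories starting from $x$. Moreover, a bounded Lipschitz function is a subsolution if and only if it is suboptimal along all regular trajectories. In particular, convex combinations and minima of two subsolutions are subsolutions.
\end{itemize}
\end{theo}

\begin{proof}
Part (i), which is classical, follows from Theorem~\ref{th:value} and Proposition~\ref{pro:super}.

The function $\Up$ is a supremum of uniformly bounded, equi-Lipschitz subsolutions, so it is a subsolution. This is the standard stability property \cite{BCD}, applied to $H_i$ in $\Omega_i$ and to $\min(H_1,H_2)$ in $\R^N$. Any subsolution $u$ is adapted to some colouring $E$, and Theorem~\ref{th:sub} gives $u\le\UE\le\Up$. Taking $u=\Up$, we find $\Up=\UE$ for some $E$. So $\Up$ is a solution, and (ii) is proved.

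If $|\Gamma|=0$, the colouring $E=\Omega$ works for all subsolutions. Hence $\Up=\U^\Omega$, and subsolutions are suboptimal along regular trajectories. The converse is the argument leading to \eqref{mubar}, which uses nothing but \eqref{subopt}. Finally \eqref{subopt} is preserved by convex combinations and minima.
\end{proof}

\subsection{Uniqueness without any additional inequality}

We say that $\Gamma$ is \emph{continuous}, respectively \emph{Lipschitz}, near $x\in\Gamma$ if, near $x$ and in suitable orthonormal coordinates,
$$\Omega_1=\{y_N>\varphi(y')\},\qquad\Omega_2=\{y_N<\varphi(y')\},$$
with $\varphi$ continuous, respectively Lipschitz continuous. We say that $\Gamma$ is \emph{purely unrectifiable} if it meets every Lipschitz curve in a set of zero length.

\begin{theo}\label{th:ishii}
Let $N\ge2$. The following are equivalent.
\begin{itemize}
\item[(a)] For all data, every subsolution of \eqref{HJ} lies below every supersolution.
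\item[(b)] For all data and all colourings $E$, every trajectory is $E$-regular.
\end{itemize}
Both hold if $\Gamma=\partial\Omega_1=\partial\Omega_2$ is purely unrectifiable. Both fail if $\Gamma$ is Lipschitz near one of its points.
\end{theo}

We first examine the triples with zero mean velocity.

\begin{lem}\label{lem:rest}
Assume that $\Gamma=\partial\Omega_1=\partial\Omega_2$ is not Lipschitz near $x\in\Gamma$. Then every triple with $v[\mu]=0$ is $E$-regular at $x$, for every colouring $E$.
\end{lem}

\begin{proof}
Such a triple reads $((1-\mu)e,-\mu e,\mu)$ with $e=v_1-v_2$. By closedness we may assume that $e\ne0$ and $0<\mu<1$. We claim that there are $y_j\to x$, $r_j\to0^+$ and $e_j\to e$ such that
$$y_j\in\Omega_1,\qquad y_j+r_je_j\in\Omega_2\,.$$
If not, there are an open ball $B$ centered at $x$ and an open circular cone $C$ with axis $e$ such that $z-y\notin C$ for all $y\in\Omega_1\cap B$ and $z\in\Omega_2\cap B$. This remains true with $\Ob_i=\Omega_i\cup\Gamma$ in place of $\Omega_i$. So for all $y\in\Gamma\cap B$ we have $(y+C)\cap B\subset\Omega_1$ and $(y-C)\cap B\subset\Omega_2$. Each line parallel to $e$ and close to $x$ then meets $\Gamma\cap B$ exactly once, and $\Gamma$ is Lipschitz near $x$. This contradiction proves the claim.

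Fix $h>0$. Consider the lens with origin $y_j$, velocities $(1-\mu)e_j$ and $-\mu e_j$, and clocks
$$\xi_1(t)=\mu t,\qquad\xi_2(t)=\min(t,\mu t+r_j,\mu h).$$
The side $Y_1$ stays at $y_j\in\Omega_1$. The side $Y_2$ reaches $y_j+r_je_j\in\Omega_2$ with $\dot\xi_2=1$, and stays there until the time $h-r_j/\mu$. So the leak is at most $r_j/\mu$, which tends to $0$, while $m=\mu h$.
\end{proof}

We also use a general way of building data. Let $u$ be bounded and $L$-Lipschitz, let $c$ be bounded and continuous, and let $Q_1,Q_2\subset B(0,R)$ be nonempty compact convex sets. We take $\lambda=1$ and
\begin{equation}\label{model}
A_i=\{(\beta,s):|\beta|\le R,\ \dist(\beta,Q_i)\le s\le2R\},\qquad b_i=\beta,\qquad l_i=u+c+Ls\,.
\end{equation}
Then [H0]--[H2] hold, and $H_i(y,u(y),p)=\max_{\beta\in Q_i}(-\beta\cdot p)-c(y)$ for $|p|\le L$.

\begin{proof}[Proof of Theorem~\ref{th:ishii}]
\textsc{Step 1 --} If (b) holds, then $\UE=\Um$ for all $E$, and (a) follows from Theorem~\ref{th:max}. If $\Gamma=\partial\Omega_1=\partial\Omega_2$ is purely unrectifiable, it is nowhere Lipschitz because $N\ge2$. Moreover $\dot X=0$ a.e.\ on $\{X\in\Gamma\}$ for every trajectory, by the area formula. So (b) follows from Lemma~\ref{lem:rest}.

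\smallskip
\noindent\textsc{Step 2 --} Assume that $\Gamma$ is Lipschitz near $x$. Let $u$ be bounded, $L$-Lipschitz, and equal to $|y_N-\varphi(y')|$ in a small ball $B$ centered at $x$. We use \eqref{model} with $Q_1=\{e_N\}$, $Q_2=\{-e_N\}$, and a function $c\ge-1$ such that $c(x)=-1$ and $c=L$ outside $B$. Since $D^+u$ is empty on $\Gamma\cap B$, $u$ is a subsolution. Staying at $x$ with the velocities $\pm e_N$ and $\mu=1/2$ costs $u(x)-1$. Hence (a) fails, and so does (b).

\smallskip
\noindent\textsc{Step 3 --} Assume (a). By Theorem~\ref{th:comp} and Step 2, $\Gamma=\partial\Omega_1=\partial\Omega_2$ is nowhere Lipschitz. Fix a colouring $E$ and a trajectory, and write $\dot X=\mu\beta_1+(1-\mu)\beta_2$ with $\beta_i=b_i(X,\alpha_i)$. Let $t_0$ be a Lebesgue point of $(\beta_1,\beta_2,\mu)$, with value $(v_1,v_2,\mu_0)$, such that $x:=X(t_0)\in\Gamma$. We must show that this triple is $E$-regular at $x$. By Lemma~\ref{lem:rest}, we may assume that $v[\mu_0]\ne0$.

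We may also assume that $v_1,v_2$ are linearly independent. Otherwise we pick a unit vector $\nu\perp v[\mu_0]$ and replace $\beta_1,\beta_2$ by $\beta_1+\kappa(1-\mu)\nu$ and $\beta_2-\kappa\mu\nu$, with $\kappa>0$. This does not change $\dot X$ and makes $v_1,v_2$ independent. The argument below applies to these new functions, and we conclude by closedness as $\kappa\to0$.

Let $\Delta(y)$ be the infimum of $\err+|y-z_n^+|$ over all chains from $x$, possibly empty, whose lenses have exactly the velocities $v_1,v_2$. The function $u:=-\min(\Delta,1)$ is $1$-Lipschitz, and $u\le0=u(x)$. Adding one lens to a chain shows that
$$u(z^+)\ge u(z)-\leak(\Lambda)$$
for every lens $\Lambda$ with these velocities. In particular $u$ is nondecreasing in the direction $v_i$ in $\Omega_i$. Next we use Lemma~\ref{lem:lens} with $z\to y$ and $\eta\to0$. For all $y$ and $h>0$, it gives $r\in[h,3h]$ and $s\in[0,1]$ such that $u(y+rv[s])\ge u(y)$. Hence $\max_iv_i\cdot p\ge0$ for all $p\in D^+u(y)$.

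Therefore $u$ is a subsolution for the data \eqref{model} with $L=1$, $c=0$, $Q_i$ the segment $[0,v_i]$ and $R$ large. By (a), $\Um(x)\ge u(x)=0$ for these data. We follow $X$ on $[t_0,t_0+h]$ with the controls $(\beta_i,|\beta_i-v_i|)$, and then stop with the controls $(0,0)$. Since $u\le0$, this gives
$$0\le\int_{t_0}^{t_0+h}\big(|\beta_1-v_1|+|\beta_2-v_2|\big)dt+e^{-h}u(X(t_0+h)),$$
that is, $\Delta(X(t_0+h))=o(h)$. So there is a chain from $x$ with $\err=o(h)$, whose duration $h'$ and number $m$ satisfy
$$mv_1+(h'-m)v_2=hv[\mu_0]+o(h).$$
By linear independence, $m=\mu_0h+o(h)$ and $h'=h+o(h)$. The triple is thus $E$-regular at $x$.
\end{proof}

\section{The Lipschitz case}\label{sec:lip}

In this section $\Gamma$ is Lipschitz near each of its points, $E=\Omega$, and ``a.e.\ on $\Gamma$'' refers to the $(N-1)$-dimensional Hausdorff measure. Let $u$ be Lipschitz continuous. By Rademacher's Theorem, at every $x\in\Gamma$ outside a null subset $Z$ of $\Gamma$, there is a unit normal $n=n(x)$ pointing into $\Omega_1$, and $u|_\Gamma$ has a gradient $D_\Gamma u(x)$. At such a point,
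\begin{equation}\label{tang}
u(x+rv)=u(x)+r\,v\cdot D_\Gamma u(x)+o(r)\qquad\text{whenever }v\cdot n=0.
\end{equation}
Following \cite{BBC1}, we set
$$H_T(x,u,p):=\sup\big\{-b(x,a)\cdot p+\lambda u-l(x,a)\ :\ a\in A,\ b(x,a)\cdot n=0\big\}.$$
We define $\Hreg$ in the same way, with the further constraint $b_1(x,\alpha_1)\cdot n\le0\le b_2(x,\alpha_2)\cdot n$.

\begin{theo}\label{th:lip}
Let $u$ be a bounded Lipschitz function which satisfies $H_i(x,u,Du)\le0$ in $\Omega_i$ for $i=1,2$.
\begin{itemize}
\item[(i)] $u$ is a subsolution of \eqref{HJ} if and only if $\Hreg(x,u,D_\Gamma u)\le0$ a.e.\ on $\Gamma$.
\item[(ii)] $u$ is a two-sided subsolution if and only if $H_T(x,u,D_\Gamma u)\le0$ a.e.\ on $\Gamma$. In this case, $u$ lies below every supersolution.
\end{itemize}
\end{theo}

For a hyperplane, the viscosity inequality \eqref{HT} implies the almost everywhere one. So (ii) contains \cite[Theorem 4.1]{BBC1}.

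\begin{proof}
\textsc{Step 1 --} Let $x\in\Gamma\setminus Z$. We claim that a triple with $v[\mu]\cdot n=0$ and $v_1\cdot n\le0\le v_2\cdot n$ is regular at $x$. The normal components of $v_1,v_2$ are $-(1-\mu)k$ and $\mu k$ for some $k\ge0$. By closedness we may assume that $k>0$ and $0<\mu<1$. Take the lens with origin $x$, velocities $v_1,v_2$ and clocks
$$\xi_1(t)=(t-(1-\mu)h)^+,\qquad\xi_2(t)=\min(t,\mu h).$$
Then $(Y_1(t)-x)\cdot n$ and $-(Y_2(t)-x)\cdot n$ are at least $k\mu(1-\mu)\min(t,h-t)$. As $\Gamma$ has a tangent plane at $x$, the leak is $o(h)$, which proves the claim. If $u$ is a subsolution, Lemma~\ref{lem:dini}, \eqref{freeze} and \eqref{tang} now give $\Hreg\le0$ at $x$.

\smallskip
\noindent\textsc{Step 2 --} Conversely, assume that $\Hreg\le0$ on $\Gamma\setminus Z$, after enlarging $Z$ if necessary. Fix $x\in\Gamma$, $\alpha_1,\alpha_2$ and $\e>0$, and define $v_i,c_i$ by \eqref{freeze}. For every $y\in\R^N\setminus Z$ there is $s\in[0,1]$ such that, with $a=(\alpha_1,\alpha_2,s)$,
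$$u(y+rb(y,a))+r\big(l(y,a)-\lambda u(y)\big)\ge u(y)-o(r).$$
Indeed, if $y\in\Omega_1$, or if $y\in\Gamma$ and $b_1(y,\alpha_1)\cdot n>0$, we take $s=1$: then $y+rb(y,a)\in\Omega_1$ for small $r>0$, and we use $H_1\le0$. Likewise we take $s=0$ if $y\in\Omega_2$, or if $y\in\Gamma$ and $b_2(y,\alpha_2)\cdot n<0$. In the remaining case we choose $s$ with $b(y,a)\cdot n=0$, and we use \eqref{tang} and $\Hreg\le0$. Consequently, for $y\notin Z$ close enough to $x$,
\begin{equation}\label{ae}
u(y+rv[s])+rc[s]\ge u(y)-o(r).
\end{equation}

The set $Z+\R(v_1-v_2)$ has zero Lebesgue measure. So, for a.e.\ $z$, the line $z+tv_2+\R(v_1-v_2)$ avoids $Z$ for a.e.\ $t$. For such a $z$ close to $x$, consider the Lipschitz function
$$M(t):=\max_{0\le\xi\le t}\big\{u(z+\xi v_1+(t-\xi)v_2)+\xi c_1+(t-\xi)c_2\big\}.$$
Applying \eqref{ae} at a maximum point, we get $\dot M\ge0$ a.e.\ on an interval $[0,\tau]$ which does not depend on $z$. Hence $M(t)\ge u(z)$ on $[0,\tau]$, and by continuity this is also true for $z=x$. Letting $t\to0$, we find $\max_i(v_i\cdot p+c_i)\ge0$ for all $p\in D^+u(x)$. Since $\alpha_1,\alpha_2$ and $\e$ are arbitrary, $\min_iH_i(x,u(x),p)\le0$. This proves (i).

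\smallskip
\noindent\textsc{Step 3 --} Consider the data $\tilde b_i=-b_i$, $\tilde l_i=l_i-2\lambda u$. Their Hamiltonians satisfy $\tilde H_i(x,-u(x),-p)=H_i(x,u(x),p)$. As we observed after \eqref{freeze}, the inequality $H_i\le0$ also holds on $D^-u$ in $\Omega_i$. So \eqref{two} means that $-u$ is a subsolution for the new data. By (i), this is the inequality $\Hreg\le0$ a.e., with the sign constraint reversed into $b_1\cdot n\ge0\ge b_2\cdot n$. Every control with $b(x,a)\cdot n=0$ satisfies one of the two sign constraints, and this gives the equivalence in (ii). The last assertion follows from Theorem~\ref{th:comp} and Proposition~\ref{pro:geom} below.
\end{proof}

\begin{rem}\label{rem:flat}
Let $\Omega_1=\{x_N>0\}$ and $\Omega_2=\{x_N<0\}$. By Step 1, the dynamics which are regular in the sense of \cite{BBC1} are regular in our sense. The singular ones, for which $v[\mu]\cdot e_N=0$ and $v_1\cdot e_N>0>v_2\cdot e_N$, are not. Indeed $u=\min(|x_N|,1)$ satisfies (P1) and (P2) near $\Gamma$ with $c_i=-|v_i\cdot e_N|$, and it violates the conclusion of Lemma~\ref{lem:dini}.
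\end{rem}

\section{Examples and counterexamples}\label{sec:ex}

\subsection{The geometric assumption}

\begin{pro}\label{pro:geom}
Assume that $\Gamma=\partial\Omega_1=\partial\Omega_2$. Then {\rm[H$_\Gamma$]} holds in each of the following cases:
\begin{itemize}
\item[(i)] $\Gamma$ is continuous near each of its points;
\item[(ii)] each $\Ob_i$ is a locally finite union of closures of open convex subsets of $\Omega_i$, as for the chessboard;
\item[(iii)] $\Gamma$ is purely unrectifiable.
\end{itemize}
\end{pro}

\begin{proof}
Given a Lipschitz curve, we need another one with the same ends, whose weighted length for $\Omega_i$ exceeds by arbitrarily little the weighted length of the first one for $\Ob_i$. In case (iii) the same curve works.

In case (i), we cut the curve into finitely many arcs, each of which is either disjoint from $\Gamma$ or contained in a coordinate neighborhood. We translate each arc of the second kind by a small vector $\pm\kappa e_N$, so that its points in $\Ob_i$ are sent into $\Omega_i$. We then reconnect the arcs by segments of total length $O(\kappa)$.

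In case (ii), the curve meets finitely many of the closed convex sets. When it first meets one of them, we replace it by a segment up to its last visit to this set, and we continue with the remaining sets. This does not increase the weighted length for $\Ob_i$. We then push each of the finitely many segments slightly into its open convex set.
\end{proof}

A finite surface measure does not imply [H$_\Gamma$]. For $N\ge2$, let $\Omega_1$ be a union of open balls which accumulate exactly on a unit segment $[x,y]$. We require that their closures be disjoint from each other and from $[x,y]$, and that their diameters add up to less than $1$. Let $\Omega_2=\R^N\setminus\Ob_1$. Then $d_{\Ob_1}(x,y)=1$, while $d_{\Omega_1}(x,y)>1$ by projection onto the segment. So the comparison result fails for this interface.

\subsection{Interfaces of positive measure}

The next result shows that the maximum over the colourings cannot be removed from Theorem~\ref{th:max}.

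\begin{pro}
Let $\Omega_i=\R^{N-1}\times I_i$, where $C:=\R\setminus(I_1\cup I_2)$ has positive measure. Let $\lambda=1$, $A_i=\overline{B(0,1)}$ and $b_i=\alpha_i$. There is no class of trajectories whose value function is $\Up$ for all running costs.
\end{pro}

\begin{proof}
Since $J$ is linear in $(l_1,l_2)$, such a class would make $\Up$ a concave function of $(l_1,l_2)$. Take $\chi\ge0$ continuous and compactly supported on $\R$, with $\int_C\chi>0$. For $j=1,2$ set
$$u_j(x):=\int_{x_N}^\infty\chi\,\1_{I_j\cup C}\,,\qquad\bar u:=\frac{u_1+u_2}2\,.$$
Problem $j$ has the costs $l_j=u_j+\chi(x_N)$ and $l_{3-j}=u_j$. We have $|Du_j|\le\chi(x_N)$ in $\R^N$ and $Du_j=0$ in $\Omega_{3-j}$, so $u_j$ is a subsolution of Problem $j$. Concavity would give $\Up\ge\bar u$ for the mean costs $l_1=l_2=\bar u+\chi/2$.

By Theorem~\ref{th:exist}, the motion $x+te_N$ is $E$-regular for any given $E$ and a suitable $\mu$. For the mean costs, and $x_N$ below the support of $\chi$, we get
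$$\Up(x)\le\int_0^\infty\Big(\bar u+\frac\chi2\Big)(x+te_N)\,e^{-t}dt<\int_0^\infty\big(\bar u-\partial_N\bar u\big)(x+te_N)\,e^{-t}dt=\bar u(x),$$
because $-\partial_N\bar u=\chi(1+\1_C)/2$. This is a contradiction.
\end{proof}

This applies in particular to a fat Cantor set $C=\partial I_1=\partial I_2$.

\subsection{Three domains}

With more than two domains, the minima and maxima in \eqref{HJ} and \eqref{two} are taken over the domains adjacent to $x$. The value function $\Um$ is still a supersolution, by the same proof. But the comparison result fails, even for a polygonal interface. In $\R^2$, take
$$\Omega_1=\{x_1>0\},\qquad\Omega_2=\{x_1<0<x_2\},\qquad\Omega_3=\{x_1<0,\ x_2<0\},$$
with $v_1=(1,0)$, $v_2=(-1,-1)$ and $v_3=(-1,1)$. Let $u$ be bounded, $L$-Lipschitz, and equal to $|x_1|-|x_2|$ in a ball $B$ centered at $0$.

In $\Omega_i\cap B$ we have $v_i\cdot Du\ge1$. On the three half-lines of the interface, the elements of $D^\pm u$ in $B$ have the form $(s,-1)$, $(s,1)$ and $(-1,s)$ respectively, with $|s|\le1$. In each case one of the two adjacent indices satisfies $v_i\cdot p\ge1/2$. At the origin, $D^+u$ and $D^-u$ are both empty. Hence $u$ is a two-sided subsolution for the data \eqref{model} with $Q_i=\{v_i\}$, $c\ge-1/2$, $c(0)=-1/2$ and $c=2L$ outside $B$. But $\frac12v_1+\frac14v_2+\frac14v_3=0$, so one can stay at the origin, and $\Um(0)\le u(0)-1/2$.

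\end{document}
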